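\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\quater}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{{\rm pr}}

\title[Identity maps minimizing the $q$-energy]{Identity maps minimizing the $q$-energy on manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the identity map of a compact quaternionic K\"ahler manifold minimizes the usual $q$-energy in its homotopy class for all $q\ge 8-\varepsilon$, for some $\varepsilon>0$ depending on the manifold. We also lower the Schatten exponent $4$ in a theorem of Hattori to an explicit number which is at most $12/5$ and tends to $2$ as the dimension grows. On the quaternionic projective space this number is the best that a calibration can give, and it is asymptotically sharp for the minimizing property itself. Finally, the identity maps of compact $G_2$ and $Spin(7)$ manifolds minimize the usual $3$-energy and $4$-energy, respectively.
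\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article is concerned with the question of which energies are minimized by the identity map of a Riemannian manifold. Let $(X,g)$ be compact, connected, oriented and without boundary. For a linear map $A$ between Euclidean spaces with singular values $a_1,\ldots,a_m$, let $|A|_p:=(\sum_ia_i^p)^{1/p}$ be its Schatten norm, and write $|A|:=|A|_2$. For a smooth map $f\colon X\to X$ and $p,q\ge 1$, put
\begin{align*}
\E_{p,q}(f):=\int_X|df|_p^q\,\vol_g.
\end{align*}
The usual $q$-energy is $\E_q:=\E_{2,q}$. We say that the identity map $1_X$ {\it minimizes} an energy if it does so in its homotopy class $[1_X]\subset C^\infty(X,X)$. By H\"older's inequality, this property passes from $\E_{p,q}$ to $\E_{p',q'}$ whenever $p'\ge p$ and $q'\ge q$ \cite[Proposition 5.1]{Hattori}. The problem is therefore to make the two exponents small.

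The identity map minimizes $\E_2$ on K\"ahler manifolds by Lichnerowicz \cite{Lich}, and on real projective spaces by Croke \cite{Croke}. On every $X$ it minimizes $\E_q$ for $q\ge\dim X$, by an elementary estimate of the Jacobian (see \cite[Lemma 2.2]{Hois}). On the other hand, White \cite{White} proved that $\inf\E_q|_{[1_X]}=0$ if $X$ is $(k-1)$-connected and $q<k$.

For the quaternionic projective space $\quater\PP^n$, White's theorem excludes $q<4$, and Wei \cite{Wei} found that the identity map is a stable critical point of $\E_q$ iff $q\ge 2+4n/(n+1)$. Hoisington \cite{Hois} bounded $\E_q$ from below for $q\ge4$ and asked for which $q$ the identity map is a minimizer. He pointed out that $q\ge 6$ is the strongest conjecture compatible with Wei's result in all dimensions. Hattori \cite{Hattori} then introduced calibrations for smooth maps. He proved that $1_X$ minimizes $\E_{4,4}$ on every compact quaternionic K\"ahler manifold, that is, when $\dim X=4n\ge 8$ and the holonomy group lies in $Sp(n)\cdot Sp(1)$. Since the first exponent is larger than $2$, this does not imply that $1_X$ minimizes any of the usual energies $\E_q$. For those, we know of no earlier minimizing result beyond the range $q\ge 4n$, even on $\quater\PP^n$.

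Our first result improves both Hattori's theorem and the range $q\ge 4n$. Put
\begin{align*}
p_1:=\frac{12}{5},\qquad
p_k:=\frac{4\log k}{\log\bigl(k(2k+1)/3\bigr)}\quad(k\ge 2).
\end{align*}
This sequence decreases to $2$. We have $p_2=2.30\ldots$, $p_3=2.25\ldots$, and $p_k-2\sim\log(3/2)/\log k$.

\begin{thm}\label{main1}
Let $X$ be a compact quaternionic K\"ahler manifold with $\dim X=4n\ge 8$.
\begin{itemize}
\item[(i)] The identity map minimizes $\E_{p,q}$ for all $p\ge p_{n-1}$ and $q\ge 4$. If $p>p_{n-1}$, then every minimizer in $[1_X]$ is an isometry.
\item[(ii)] There is $\varepsilon=\varepsilon(X,g)>0$ such that the identity map minimizes $\E_q$ for all $q\ge 8-\varepsilon$. For these $q$, every minimizer in $[1_X]$ is an isometry.
\end{itemize}
\end{thm}

In particular, $1_X$ minimizes $\E_{12/5,4}$ and $\E_8$ in every dimension. The second result measures how far these exponents are from being optimal. Calibrated maps are recalled in Definition \ref{def cal}.

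\begin{thm}\label{main2}
Let $X=\quater\PP^n$ with the standard metric and $n\ge 2$.
\begin{itemize}
\item[(i)] The identity map does not minimize $\E_{p,4}$ if $p<p_n$, and it does not minimize $\E_q$ if $q\le 6-2/n$.
\item[(ii)] We have $\inf\E_4|_{[1_X]}=\frac{2n+1}{3n}\E_4(1_X)$.
\item[(iii)] Let $q<8$. Then $1_X$ is calibrated by some $\sigma_{p,q}$-calibration iff $p\ge p_{n-1}$ and $q\ge 4$.
\end{itemize}
\end{thm}

Thus the least $p$ for which $1_{\quater\PP^n}$ minimizes $\E_{p,4}$ lies between the consecutive terms $p_n$ and $p_{n-1}$. Since $2+4n/(n+1)<6-2/n$, there is an interval of $q$ in which the identity map is stable for $\E_q$ but is not a minimizer. For $8-\varepsilon\le q<8$ it is a minimizer of $\E_q$ but is not calibrated. We do not estimate $\varepsilon$, and the conjecture mentioned in \cite{Hois} is left open for $6\le q<8-\varepsilon$.

The third result concerns the exceptional holonomy groups. By \cite[Theorem 5.6]{Hattori}, the identity map minimizes $\E_{3,3}$ on $G_2$ manifolds and $\E_{4,4}$ on $Spin(7)$ manifolds. Here the first exponent can be brought below $2$.

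\begin{thm}\label{main3}
The identity map minimizes $\E_{3/2,3}$ on every compact $G_2$ manifold, and $\E_{4/3,4}$ on every compact $Spin(7)$ manifold. In particular, it minimizes $\E_q$ for $q\ge 3$ and $q\ge 4$, respectively. For these $q$, every minimizer of $\E_q$ in $[1_X]$ is an isometry.
\end{thm}

There are $2$-connected compact $G_2$ manifolds \cite{CHNP}, so the range $q\ge 3$ is optimal by White's theorem.

The proofs of Theorem \ref{main1} (i) and Theorem \ref{main3} use the same closed forms on $X\times X$ as \cite{Hattori}, and what is new is the pointwise inequalities. Theorem \ref{main1} (ii) uses the square of the fundamental $4$-form. We estimate it by averaging over quaternionic planes, in the spirit of the integral geometry in \cite{Croke,Hois}. To pass below $q=8$, we adapt the idea of Iwaniec and Sbordone \cite{IS1,IS2} that the Hodge decomposition is stable under small power perturbations.

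The sections are arranged as follows. Section \ref{sec cal} recalls calibrated maps. Section \ref{sec ptwise} contains the pointwise inequalities and the proofs of Theorem \ref{main3} and Theorem \ref{main1} (i). Theorem \ref{main1} (ii) is shown in Section \ref{sec below}, and Theorem \ref{main2} in Section \ref{sec HP}.

\section{Calibrated maps and parallel forms}\label{sec cal}
Let $m=\dim X$, and let $\mu$ be the Riemannian measure normalized by $\mu(X)=1$. For $A\in M_m(\R)$, put
\begin{align*}
\|A\|_p:=m^{-1/p}|A|_p.
\end{align*}
This is a power mean of the singular values. It is nondecreasing in $p$, and strictly increasing unless $A$ is a multiple of an orthogonal matrix. We have
\begin{align*}
\frac{\E_{p,q}(f)}{\E_{p,q}(1_X)}=\int_X\|df\|_p^q\,d\mu.
\end{align*}

\begin{definition}[{\cite[Definition 2.1]{Hattori}}]\label{def cal}
Write $\sigma_{p,q}(f):=|df|_p^q$. A closed $m$-form $\Phi$ on $X\times X$ is called a {\it $\sigma_{p,q}$-calibration} when every $f\in C^\infty(X,X)$ satisfies
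\begin{align*}
(1_X,f)^*\Phi\le\sigma_{p,q}(f)\vol_g.
\end{align*}
We say that $f$ is {\it calibrated} by $\Phi$ when equality holds everywhere.
\end{definition}

The integral of the left-hand side depends only on $[f]$. Hence a calibrated map minimizes $\E_{p,q}$ in its homotopy class, and every other minimizer in that class is calibrated as well.

Suppose that the holonomy group is contained in a closed subgroup $G\subset SO(m)$ which acts irreducibly on $\R^m$. We identify tangent spaces with $\R^m$ by $G$-frames. A nonzero $G$-invariant $k$-form $\psi$ on $\R^m$ gives a parallel form on $X$, denoted by the same letter. Following \cite[Proposition 5.4]{Hattori}, we consider
\begin{align*}
\Phi_\psi:=\frac{\pr_2^*\psi\wedge\pr_1^*(*_g\psi)}{|\psi|^2},\qquad
u_\psi(A):=\frac{\langle A^*\psi,\psi\rangle}{|\psi|^2},
\end{align*}
where $\pr_1,\pr_2$ are the projections of $X\times X$. The form $\Phi_\psi$ is closed and $(1_X,f)^*\Phi_\psi=u_\psi(df)\vol_g$. Therefore
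\begin{align}
\int_Xu_\psi(df)\,d\mu=1\qquad\text{for all }f\in[1_X].\label{eq null}
\end{align}

\begin{prop}\label{prop criterion}
Let $k\ge1$, and assume that $u_\psi(A)\le\|A\|_{p'}^k$ for all $A\in M_m(\R)$. Then for all $p\ge p'$ and $q\ge k$, the identity map is calibrated by a $\sigma_{p,q}$-calibration. If moreover $p>p'$ and $k<m$, then every minimizer of $\E_{p,q}$ in $[1_X]$ is an isometry.
\end{prop}
\begin{proof}
By Bernoulli's inequality,
\begin{align*}
1+\frac qk(u_\psi(A)-1)\le 1+\frac qk(\|A\|_p^k-1)\le\|A\|_p^q,
\end{align*}
with equality at $A=1$. So $m^{q/p}\{\frac qk\Phi_\psi+(1-\frac qk)\pr_1^*\vol_g\}$ is the required calibration.

Let $p>p'$ and $k<m$, and let $f\in[1_X]$ be a minimizer. Since $f$ is calibrated, we have $u_\psi(df)=\|df\|_{p'}^k=\|df\|_p^k$ everywhere. The second equality shows that $df_x$ is $\lambda(x)\ge0$ times an isometry. The first then gives $f^*\psi=\lambda^k\psi$, by the equality case of the Cauchy-Schwarz inequality. Hence $\lambda^k$ is smooth and $d(\lambda^k)\wedge\psi=0$. The covectors $\xi$ with $\xi\wedge\psi=0$ form a $G$-invariant subspace, which is proper since $k<m$, and so is zero. Thus $\lambda$ is constant, and $\lambda=1$ by \eqref{eq null}. Then $f$ is a Riemannian covering of degree one.
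\end{proof}

\begin{lem}\label{lem taylor}
For symmetric matrices $B$ in a bounded set, we have $u_\psi(1+B)=1+\frac km\tr B+O(|B|^2)$.
\end{lem}
\begin{proof}
The linear term of the polynomial $u_\psi(1+B)$ is $\tr(HB)$ for a symmetric matrix $H$ commuting with $G$. By the irreducibility, $H$ is a scalar. Taking $B$ to be a scalar, we find $H=k/m$.
\end{proof}

\section{Pointwise inequalities}\label{sec ptwise}
\subsection{$G_2$ and $Spin(7)$ manifolds}
Let $\psi$ be the associative form, with $(m,k)=(7,3)$, or the Cayley form, with $(m,k)=(8,4)$. These forms are given by the double and the triple cross product of octonions \cite[Chapter IV]{HL}. Consequently,
\begin{align}
|\psi(v_1,\ldots,v_{k-1},\,\cdot\,)|=1\qquad\text{for orthonormal }v_1,\ldots,v_{k-1}.\label{eq cross}
\end{align}
The next proof refines that of \cite[Proposition 5.3]{Hattori}, where $\psi$ is contracted with only one vector.

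\begin{prop}\label{prop cross}
If a $k$-form $\psi$ satisfies \eqref{eq cross}, then $u_\psi(A)\le\|A\|_{k/(k-1)}^k$ for all $A\in M_m(\R)$.
\end{prop}
\begin{proof}
Put $p:=k/(k-1)$. Choose orthonormal bases with $Ae_i=a_ie_i'$ and $a_i\ge0$. Below, $I$ and $J$ run over the subsets of $\{1,\ldots,m\}$ with $k$ and $k-1$ elements, respectively. Write $a_I:=\prod_{i\in I}a_i$, define $a_J$ in the same way, and let $e_I,e'_I$ be the wedge products in increasing order. Put $c_I:=\frac12\{\psi(e_I)^2+\psi(e_I')^2\}$. By \eqref{eq cross},
\begin{align*}
\sum_{I\supset J}c_I=1\quad\text{for every }J,\qquad
|\psi|^2=\sum_Ic_I=\frac1k\binom m{k-1}.
\end{align*}
The number $a_I$ is the geometric mean of the $k$ numbers $a_J^p$ with $J\subset I$. Therefore
\begin{align*}
\langle A^*\psi,\psi\rangle
&=\sum_Ia_I\psi(e_I)\psi(e_I')
\le\sum_I\frac{c_I}k\sum_{J\subset I}a_J^p\\
&=\frac1k\sum_Ja_J^p
\le\frac1k\binom m{k-1}\Bigl(\frac1m\sum_ia_i^p\Bigr)^{k-1},
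\end{align*}
where the last step is Maclaurin's inequality. The right-hand side equals $|\psi|^2\|A\|_p^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Both $G_2$ and $Spin(7)$ act irreducibly. By Proposition \ref{prop cross}, we can apply Proposition \ref{prop criterion} with $p'=k/(k-1)<2$.
\end{proof}

\subsection{Reduction to quaternionic linear maps}
From now on, $m=4n\ge8$ and $G=Sp(n)\cdot Sp(1)$. Let $I_1,I_2,I_3$ be the standard complex structures on $\R^{4n}=\quater^n$, with K\"ahler forms $\omega_1,\omega_2,\omega_3$, and let $I_0:=1$. A subspace is {\it quaternionic} if the $I_a$ preserve it, and a matrix is {\it $\quater$-linear} if it commutes with them. The fundamental $4$-form is
\begin{align*}
\Omega:=\omega_1^2+\omega_2^2+\omega_3^2
\end{align*}
(see \cite{Kraines}). The $G$-invariant forms on $\R^{4n}$ are spanned by $1,\Omega,\ldots,\Omega^n$, since they form the real cohomology ring of the symmetric space $\quater\PP^n$. We write $u_k:=u_{\Omega^k}$.

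For $v\in S^2$, the form $\omega_v:=\sum_av_a\omega_a$ is the K\"ahler form of the complex structure $\sum_av_aI_a$. If $dv$ is the invariant probability measure on $S^2$, then $\int(v\cdot y)^{2k}dv=|y|^{2k}/(2k+1)$ as polynomials in $y\in\R^3$. Hence
\begin{align}
\Omega^k=(2k+1)\int_{S^2}\omega_v^{2k}\,dv.\label{eq average}
\end{align}
Applying Wirtinger's inequality to each $\omega_v$, we recover its well-known quaternionic version (see \cite{Berger}): every simple $4k$-vector $\xi$ satisfies
\begin{align}
\Omega^k(\xi)\le(2k+1)!\,|\xi|.\label{eq wirtinger}
\end{align}
Equality holds if $\xi$ represents a quaternionic subspace with its complex orientation, which is the same for all $v$.

For $A\in M_{4n}(\R)$, put
\begin{align*}
S:={}^tAA,\qquad \bar S:=\frac14\sum_{a=0}^3I_a^{-1}SI_a.
\end{align*}
The matrix $\bar S$ is $\quater$-linear, symmetric and positive semidefinite. So it is conjugate under $Sp(n)$ to ${\rm diag}(x_11_4,\ldots,x_n1_4)$ for some $x_i\ge0$. Put $s_j:=\sum_ix_i^j$, and note that $s_1=n\|A\|_2^2$.

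For a symmetric matrix $B$ and a subspace $V$, let $B_V\colon V\to V$ be the restriction of $B$ followed by the orthogonal projection to $V$. Let $dV$ be the $Sp(n)$-invariant probability measure on the quaternionic subspaces of real dimension $4k$, and put
\begin{align*}
J_k(S):=\int(\det S_V)^{1/2}\,dV.
\end{align*}

\begin{lem}\label{lem sym}
For $1\le k\le n$, we have $u_k(A)\le J_k(S)\le J_k(\bar S)$. Both inequalities are equalities if $A$ is $\quater$-linear.
\end{lem}
\begin{proof}
Let $\xi_V$ be the oriented unit $4k$-vector of $V$. The mean $\int\xi_V\,dV$ is $G$-invariant, so it is dual to a multiple of $\Omega^k$. Pairing with $\Omega^k$ shows that the multiple is $(2k+1)!/|\Omega^k|^2$. Thus \eqref{eq wirtinger} gives
\begin{align*}
u_k(A)=\frac1{(2k+1)!}\int\Omega^k(A\xi_V)\,dV\le\int|A\xi_V|\,dV=J_k(S).
\end{align*}
Since $V$ is quaternionic, $\bar S_V$ is the mean of the four matrices $I_a^{-1}S_VI_a$, which have the same determinant. The concavity of $\log\det$ gives $\det S_V\le\det\bar S_V$. Finally, if $A$ is $\quater$-linear, then $S=\bar S$, and $A\xi_V$ is either zero or a positive multiple of $\xi_{AV}$.
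\end{proof}

\begin{lem}\label{lem formula}
Put $\gamma(z):=(1-z)(1-z^2/4)$. Then
\begin{align*}
J_1(\bar S)=\frac{2s_1^2+s_2}{n(2n+1)},\qquad
J_2(\bar S)=\frac{s_1^4-s_1^2s_2+\frac74s_2^2-2s_1s_3+\frac14s_4}{n^4\gamma(1/n)}.
\end{align*}
\end{lem}
\begin{proof}
We may assume that $\bar S$ is diagonal. By Lemma \ref{lem sym}, we have $J_k(\bar S)=u_k(P)$ for $P:=\bar S^{1/2}$. Write $\omega_v=\sum_i\omega_{v,i}$ according to the $n$ factors of $\quater^n$, and let $\vol_i$ be the volume form of the $i$-th factor. Then
\begin{align*}
\exp\omega_v=\prod_i(1+\omega_{v,i}+\vol_i),\qquad P^*\omega_{v,i}=x_i\omega_{v,i},
\end{align*}
and $\langle\omega_{v,i},\omega_{v',i}\rangle=2c$ with $c:=v\cdot v'$. Consequently,
\begin{align*}
\sum_j\frac{\zeta^j}{(j!)^2}\langle P^*\omega_v^j,\omega_{v'}^j\rangle=\prod_i(1+2cx_i\zeta+x_i^2\zeta^2).
\end{align*}
By \eqref{eq average}, $u_k(P)$ is a constant multiple of the mean over $v,v'$ of the coefficient of $\zeta^{2k}$. The means of $c^2$ and $c^4$ are $1/3$ and $1/5$. For $k=1$ we obtain
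\begin{align*}
\sum_ix_i^2+\frac43\sum_{i<j}x_ix_j=\frac{2s_1^2+s_2}{3}.
\end{align*}
For $k=2$ we obtain $M_{22}+\frac43M_{211}+\frac{16}5M_{1111}$, in terms of the monomial symmetric polynomials
\begin{align*}
M_{22}&=\tfrac12(s_2^2-s_4),\\
M_{211}&=\tfrac12(s_1^2s_2-s_2^2-2s_1s_3+2s_4),\\
M_{1111}&=\tfrac1{24}(s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4).
\end{align*}
This sum is $2/15$ times the numerator in the statement. The denominators are determined by $u_k(1)=1$.
\end{proof}

\subsection{The fundamental $4$-form}
The next lemma is a case of the sharp hypercontractive inequality on a finite probability space, for which see Oleszkiewicz \cite{Ole} and Wolff \cite{Wolff}. We include a direct proof.

\begin{lem}\label{lem hyper}
Put $N:=n-1$ and $r:=p_N/2$. For all $x_1,\ldots,x_n\ge0$, we have
\begin{align*}
\frac{2s_1^2+s_2}{n(2n+1)}\le\Bigl(\frac1n\sum_ix_i^r\Bigr)^{2/r}.
\end{align*}
Equality holds at $(a_*,1,\ldots,1)$, where $a_*:=N(2N+1)/3$.
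\end{lem}
\begin{proof}
We have $1<r<2$, because $N<a_*<N^2$ for $N\ge2$. Let $x$ maximize $F:=2s_1^2+s_2$ on the $C^1$ hypersurface $\sum_i|x_i|^r=n$ of $\R^n$. We may assume $x_i\ge0$. There is a Lagrange multiplier $\lambda$ such that every $x_i$ is a zero of
\begin{align*}
\ell(y):=y+2s_1-\lambda y^{r-1}.
\end{align*}
It follows that $x_i>0$ and $\lambda>0$. Then $\ell$ is strictly convex, so the $x_i$ take at most two values. If they take two, the larger value $b$ satisfies $\ell'(b)>0$. In this case $b$ occurs only once. Indeed, if $x_i=x_j=b$ with $i\ne j$, then the Hessian of $F-\frac{2\lambda}r\sum_lx_l^r$ takes the value $4\ell'(b)>0$ on the tangent vector $e_i-e_j$, which is impossible at a maximum.

By homogeneity, it remains to consider $x=(a,1,\ldots,1)$. We have to show that
\begin{align*}
\phi(a):=\frac2r\log\frac{a^r+N}n-\log\frac{3a^2+4Na+N(2N+1)}{n(2n+1)}
\end{align*}
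is nonnegative for $a>0$. The derivative $\phi'(a)$ is a positive multiple of
\begin{align*}
\chi(a):=2a^r-3a+(2N+1)a^{r-1}-2N.
\end{align*}
As a combination of four distinct powers, $\chi$ has at most three positive zeros counted with multiplicity, by Rolle's theorem. Moreover, $\phi(1)=\chi(1)=0$ and $\chi(a)>0$ for large $a$.

If $N=1$, then $r=6/5$ and $\chi'(1)=\chi''(1)=0$. So $a=1$ is a triple zero and the only zero of $\chi$, and it is the minimum point of $\phi$.

If $N\ge2$, then $a_*>1$, and $a_*^r=N^2$ by the definition of $p_N$. Hence
\begin{align*}
\chi(a_*)=2N^2-N(2N+1)+3N-2N=0.
\end{align*}
Since $3a_*+4N+3=n(2n+1)$, we also have $\phi(a_*)=\frac2r\log N-\log a_*=0$. By Rolle's theorem, $\chi$ has a third zero in $(1,a_*)$. All three zeros are therefore simple, and the signs of $\chi$ are $-,+,-,+$ from left to right. So $\phi$ attains its minimum $0$ at $1$ and $a_*$.
\end{proof}

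\begin{prop}\label{prop u1}
The inequality $u_1(A)\le\|A\|_p^4$ holds for all $A\in M_{4n}(\R)$ iff $p\ge p_{n-1}$.
\end{prop}
\begin{proof}
Let $r=p_{n-1}/2$. By Lemmas \ref{lem sym}, \ref{lem formula} and \ref{lem hyper}, and the triangle inequality for the Schatten norm,
\begin{align*}
u_1(A)\le J_1(\bar S)\le\|\bar S\|_r^2\le\|S\|_r^2=\|A\|_{2r}^4.
\end{align*}
This proves the inequality for $p\ge p_{n-1}$.

Now let $p<p_{n-1}$, and take $A$ diagonal and $\quater$-linear. If $n\ge3$, then $x=(a_*,1,\ldots,1)$ gives $u_1(A)=\|A\|_{2r}^4>\|A\|_p^4$. If $n=2$, then $x=(1+y,1-y)$ gives
\begin{align*}
u_1(A)=1+\frac{y^2}5,\qquad\|A\|_p^4=1+\Bigl(\frac p2-1\Bigr)y^2+O(y^4),
\end{align*}
and the inequality fails for small $y\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} {\rm(i)}]
By Proposition \ref{prop u1}, we can apply Proposition \ref{prop criterion} with $\psi=\Omega$ and $p'=p_{n-1}$.
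\end{proof}

\subsection{The square of the fundamental $4$-form}
Proposition \ref{prop u1} shows that $\Omega$ never reaches the exponent $p=2$. Its square does.

\begin{prop}\label{prop u2}
There is $\delta_0>0$ depending only on $n$ such that
\begin{align*}
u_2(A)\le1-\delta_0|S-1|^2\qquad\text{whenever }\|A\|_2=1.
\end{align*}
In particular, $u_2(A)\le\|A\|_2^8$ for all $A\in M_{4n}(\R)$.
\end{prop}
\begin{proof}
Put $y_i:=x_i/n$ and $z:=\sum_iy_i^2$. Then $\sum_iy_i=1$, $z\le1$ and $z-1/n=|\bar S-1|^2/(4n^2)$. The function $y^3/4-2y^2$ is concave on $[0,1]$, so Jensen's inequality with the weights $y_i$ gives
\begin{align*}
\frac14\sum_iy_i^4-2\sum_iy_i^3\le\frac14z^3-2z^2.
\end{align*}
By Lemma \ref{lem formula}, this implies $J_2(\bar S)\le\gamma(z)/\gamma(1/n)$. We have $\gamma'\le-3/4$ on $[0,1]$ and $0<\gamma(1/n)<1$. Therefore
\begin{align}
u_2(A)\le J_2(S)\le J_2(\bar S)\le1-\frac3{16n^2}|\bar S-1|^2.\label{eq J2}
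\end{align}
As $S$ ranges over a bounded set, this proves the assertion when $|\bar S-1|\ge1/2$.

Suppose that $|\bar S-1|<1/2$. For an $8$-dimensional quaternionic subspace $V$, put
\begin{align*}
E:=\bar S_V^{-1/2}(S_V-\bar S_V)\bar S_V^{-1/2}.
\end{align*}
Since $\bar S_V$ commutes with the $I_a$, we have $\tr E=0$. Also $1+E\ge0$, so the eigenvalues of $E$ lie in $[-1,7]$. On this interval $1+y\le\exp(y-y^2/16)$, hence
\begin{align*}
(\det S_V)^{1/2}\le(\det\bar S_V)^{1/2}e^{-|E|^2/32}
\le(\det\bar S_V)^{1/2}-\delta_1|(S-\bar S)_V|^2
\end{align*}
for an absolute constant $\delta_1>0$. Here we used that $E$ is bounded and that the eigenvalues of $\bar S_V$ lie in $[1/2,3/2]$. The quadratic form $B\mapsto\int|B_V|^2dV$ on symmetric matrices is positive definite, because every vector lies in some $V$. Integrating over $V$, we get
\begin{align*}
J_2(S)\le J_2(\bar S)-\delta_2|S-\bar S|^2
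\end{align*}
with $\delta_2=\delta_2(n)>0$. Together with \eqref{eq J2}, this gives the assertion.
\end{proof}

By Proposition \ref{prop criterion} with $\psi=\Omega^2$, it already follows that $1_X$ minimizes $\E_q$ for all $q\ge8$.

\section{The $q$-energy below the exponent $8$}\label{sec below}
In this section $X$ is a compact quaternionic K\"ahler manifold. The function $u_2$ has degree $8$, so it grows too fast to be compared with $|A|^q$ for $q<8$. We multiply it by a slowly decaying weight and show that the error can be absorbed.

Put $\varphi:=\Omega/|\Omega|$, and define a quadratic form on $4$-forms by
\begin{align*}
Q(\eta):=\frac{\langle\eta\wedge\eta,\varphi^2\rangle}{|\varphi^2|^2}.
\end{align*}
Since $*_g(\varphi^2)$ is closed, Stokes' theorem gives
\begin{align}
\int_XQ(\eta)\,d\mu=0\label{eq Q null}
\end{align}
for every exact $4$-form $\eta$, and hence on the $L^2$-closure of the exact forms. We regard
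\begin{gather*}
t:=\|A\|_2^4,\qquad\theta:=A^*\varphi-\varphi,\qquad\beta:=t^2-u_2(A),\\
D:=|\theta|^2+(t-1)^2+\beta,\qquad
W_r:=\frac2r(t^r-1)-2(u_1(A)-1)
\end{gather*}
as functions of $A\in M_{4n}(\R)$, where $3/2\le r\le2$. By Proposition \ref{prop u2}, we have $\beta\ge0$, and $D=0$ implies that $A$ is orthogonal.

\begin{lem}\label{lem coercive}
There are $c\in(0,1)$ and $\delta>0$ depending only on $n$ such that $W_2\ge cQ(\theta)+2\delta D$.
\end{lem}
\begin{proof}
The linear functional $\eta\mapsto\langle\eta\wedge\varphi,\varphi^2\rangle/|\varphi^2|^2$ is $G$-invariant and takes the value $1$ at $\varphi$, so it equals $\langle\eta,\varphi\rangle$. Hence $Q(\theta)=u_2-2u_1+1$, and
\begin{align}
W_2=t^2-2u_1+1=Q(\theta)+\beta.\label{eq W2}
\end{align}

Next we show that there is $C_0=C_0(n)>0$ with
\begin{align}
\bigl||A^*\varphi|^2-t^2\bigr|\le C_0\beta.\label{eq norm}
\end{align}
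Both sides are homogeneous of degree $8$, so we may assume $t=1$. We have $|A^*\varphi|^2=u_1(A\,{}^tA)$. The symmetric matrix $A\,{}^tA-1$ is trace-free and has the same norm as $S-1$. So \eqref{eq norm} follows from Lemma \ref{lem taylor} and Proposition \ref{prop u2}.

By \eqref{eq W2} and \eqref{eq norm},
\begin{align*}
|\theta|^2&=|A^*\varphi|^2-2u_1+1\le Q(\theta)+(C_0+1)\beta,\\
(t-1)^2&\le2(t-|A^*\varphi|)^2+2(|A^*\varphi|-1)^2\le2C_0\beta+2|\theta|^2.
\end{align*}
Hence $D\le3Q(\theta)+(5C_0+4)\beta$. By \eqref{eq W2}, the lemma holds with $2\delta:=1/(5C_0+4)$ and $c:=1-6\delta$.
\end{proof}

We fix these constants and put $R(\eta):=cQ(\eta)+\delta|\eta|^2$. For $\kappa,T>0$, define a weight $w=w_{\kappa,T}$ by
\begin{align*}
w(s):=\begin{cases}
1&(0\le s\le T),\\
2^{-j\kappa}&(2^{j-1}T<s\le2^jT,\ j=1,2,\ldots).
\end{cases}
\end{align*}
Note that $w(s)\le\min\{1,(s/T)^{-\kappa}\}$. The following lemma is a dyadic variant of the stability estimates in \cite{IS1,IS2}.

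\begin{lem}\label{lem hodge}
There is $\kappa\in(0,1/12]$ depending only on $(X,g)$ such that
\begin{align*}
\int_Xw_{\kappa,T}(|\alpha|)^2R(\alpha)\,d\mu\ge0
\end{align*}
for every $T>0$ and every smooth exact $4$-form $\alpha$.
\end{lem}
\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection onto the orthogonal complement of the exact $4$-forms. It equals $1-dd^*\mathcal G$, where $\mathcal G$ is the Green operator. So it is a pseudodifferential operator of order zero, and it is bounded on $L^s$ for $1<s<\infty$ (see also \cite{Scott}). Let $K$ be its norm on $L^3$.

Let $\alpha_0$ be $\alpha$ times the characteristic function of $\{|\alpha|\le T\}$. For $j\ge1$, let $\alpha_j$ be $\alpha$ times that of $\{2^{j-1}T<|\alpha|\le2^jT\}$. Only finitely many $\alpha_j$ are nonzero. Put
\begin{align*}
w_j:=2^{-j\kappa},\qquad\eta:=w(|\alpha|)\alpha=\sum_jw_j\alpha_j,\qquad b_j:=w_j^2\|\alpha_j\|_{L^2}^2,
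\end{align*}
so that $\sum_jb_j=\|\eta\|_{L^2}^2$. The matrix $m_{ij}:=(\Pi\alpha_i,\alpha_j)_{L^2}$ is symmetric, and its rows sum to zero since $\Pi\alpha=0$. Therefore
\begin{align*}
\|\Pi\eta\|_{L^2}^2=\sum_{i,j}w_iw_jm_{ij}=-\sum_{i<j}(w_i-w_j)^2m_{ij}.
\end{align*}
Let $j=i+l$ with $l\ge1$. We have
\begin{align*}
\|\alpha_i\|_{L^3}\le(2^iT)^{1/3}\|\alpha_i\|_{L^2}^{2/3},\qquad
\|\alpha_j\|_{L^{3/2}}\le(2^{j-1}T)^{-1/3}\|\alpha_j\|_{L^2}^{4/3}.
\end{align*}
By H\"older's inequality and $w_i\ge w_j$, it follows that
\begin{align*}
|m_{ij}|\le K\,2^{(1-l)/3}w_j^{-2}b_i^{1/3}b_j^{2/3}.
\end{align*}
Moreover, $w_i-w_j=(2^{l\kappa}-1)w_j$ and $\sum_ib_i^{1/3}b_{i+l}^{2/3}\le\sum_ib_i$. Thus
\begin{align*}
\|\Pi\eta\|_{L^2}\le\tau(\kappa)\|\eta\|_{L^2},\qquad
\tau(\kappa)^2:=K\sum_{l\ge1}2^{(1-l)/3}(2^{l\kappa}-1)^2.
\end{align*}
The series converges for $\kappa\le1/12$, and $\tau(\kappa)\to0$ as $\kappa\to0$ by dominated convergence.

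Since \eqref{eq Q null} applies to $\eta-\Pi\eta$, there is $C=C(n)$ with
\begin{align*}
\Bigl|\int_XQ(\eta)\,d\mu\Bigr|
=\Bigl|\int_X\{Q(\eta)-Q(\eta-\Pi\eta)\}\,d\mu\Bigr|
\le C\tau(\kappa)\|\eta\|_{L^2}^2.
\end{align*}
If we choose $\kappa$ with $C\tau(\kappa)\le\delta$, then $\int_XR(\eta)\,d\mu\ge0$, which is the assertion.
\end{proof}

\begin{lem}\label{lem weighted}
For each $\kappa\in(0,1/12]$, there are $T>0$ and $r\in(3/2,2)$ such that
\begin{align*}
W_r\ge w_{\kappa,T}(|\theta|)^2R(\theta)
\end{align*}
for all $A\in M_{4n}(\R)$. The inequality is strict unless $A$ is orthogonal.
\end{lem}
\begin{proof}
By homogeneity, $|u_1|\le|A^*\varphi|\le C_1t$ for some $C_1=C_1(n)$. So there is $t_0\ge1$ such that
\begin{align}
W_r\ge t^r/2\qquad\text{for }t\ge t_0,\ 3/2\le r\le2.\label{eq large}
\end{align}
Put $T:=1+C_1t_0$. Then $|\theta|>T$ implies $t>t_0$. We abbreviate $w(|\theta|)$ and $R(\theta)$ to $w$ and $R$.

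For $t\ge1$ we have $w^2R\le C_2t^{2-2\kappa}$, with $C_2$ independent of $A$ and $r$. By \eqref{eq large}, there is $t_1\ge t_0$ such that $W_r>w^2R$ whenever $t\ge t_1$ and $2-\kappa\le r\le2$.

It remains to consider $t\le t_1$. The difference
\begin{align*}
h_r(t):=W_2-W_r=t^2-1-\frac2r(t^r-1)
\end{align*}
satisfies $h_r(1)=h_r'(1)=0$. As $r\to2$, it tends to zero uniformly on $[0,t_1]$ and in $C^2([1/2,3/2])$. Hence we can fix $r\in[2-\kappa,2)$ such that $h_r(t)\le\delta(t-1)^2$ on $[0,t_1]$. Lemma \ref{lem coercive} then gives
\begin{align*}
W_r\ge R+\delta D\qquad\text{for }t\le t_1.
\end{align*}
If $w=1$ or $R\ge0$, this implies $W_r\ge w^2R+\delta D$, and $D>0$ unless $A$ is orthogonal. Otherwise $|\theta|>T$ and $R<0$, so that $W_r>0>w^2R$ by \eqref{eq large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} {\rm(ii)}]
Take $\kappa$ from Lemma \ref{lem hodge}, then take $T$ and $r$ from Lemma \ref{lem weighted}, and put $\varepsilon:=8-4r>0$. Let $f\in[1_X]$. For $A=df$, the form $\theta=f^*\varphi-\varphi$ is exact. By \eqref{eq null} and the two lemmas,
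\begin{align*}
\frac2r\Bigl(\int_X\|df\|_2^{4r}d\mu-1\Bigr)=\int_XW_r\,d\mu\ge\int_Xw(|\theta|)^2R(\theta)\,d\mu\ge0.
\end{align*}
For $q\ge4r$, H\"older's inequality now gives
\begin{align*}
\frac{\E_q(f)}{\E_q(1_X)}\ge\Bigl(\int_X\|df\|_2^{4r}d\mu\Bigr)^{q/(4r)}\ge1.
\end{align*}
If $\E_q(f)=\E_q(1_X)$, then equality holds in Lemma \ref{lem weighted} almost everywhere. By continuity, $df$ is orthogonal everywhere. So $f$ is a Riemannian covering of degree one, that is, an isometry.
\end{proof}

\section{The quaternionic projective space}\label{sec HP}
In this section $X=\quater\PP^n$ and $n\ge2$. We first compare the identity map with projective transformations which degenerate to a linear projection. Denote the Beta function by ${\rm B}$.

\begin{prop}\label{prop upper}
For $1\le k<n$ and $q<4k+4$, we have
\begin{align*}
\frac{\inf\E_{p,q}|_{[1_X]}}{\E_{p,q}(1_X)}
\le\Bigl(\frac kn\Bigr)^{q/p}\frac{{\rm B}(2k+2-q/2,\,2n-2k)}{{\rm B}(2k+2,\,2n-2k)}.
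\end{align*}
\end{prop}
\begin{proof}
We scale the metric so that $S^{4n+3}\to X$ is a Riemannian submersion. Represent a point of $X$ by a unit vector $(z',z'')\in\quater^{k+1}\oplus\quater^{n-k}$, and a tangent vector by its horizontal lift $v=(v',v'')$. For $0<\tau\le1$, the map
\begin{align*}
f_\tau([z':z'']):=[z':\tau z'']
\end{align*}
belongs to $[1_X]$ and satisfies
\begin{align*}
|df_\tau(v)|\le\frac{|(v',\tau v'')|}{|(z',\tau z'')|}\le\frac{|v|}{|z'|}.
\end{align*}
On $\{z'\ne0\}$, the maps $f_\tau$ converge locally smoothly to $f_0([z':z''])=[z':0]$. The differential $df_0$ stretches the vectors $(v',0)$ with $v'\perp z'\quater$ by the factor $1/|z'|$, and it vanishes on their orthogonal complement. Hence $\|df_0\|_p=(k/n)^{1/p}/|z'|$.

With respect to $\mu$, the function $|z'|^2$ has the Beta distribution with parameters $(2k+2,2n-2k)$. So $|z'|^{-q}$ is integrable, and its integral is the quotient of Beta functions in the statement. Letting $\tau\to0$, we obtain the assertion by dominated convergence.
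\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) For $k=1$ and $q=4$, Proposition \ref{prop upper} gives
\begin{align}
\frac{\inf\E_{p,4}|_{[1_X]}}{\E_{p,4}(1_X)}\le\frac{n(2n+1)}{3n^{4/p}},\label{eq k1}
\end{align}
and the right-hand side is less than $1$ iff $p<p_n$.

For the second assertion, it suffices by H\"older's inequality to treat $q=6-2y$, where $y:=1/n$. With $k=n-1$ and $p=2$, the bound in Proposition \ref{prop upper} is
\begin{align*}
(1-y)^{3-y}\frac{2n(2n+1)}{(2n-3+y)(2n-2+y)}
=\frac{2(2+y)(1-y)^{2-y}}{4-6y+4y^2-y^3}.
\end{align*}
All nonconstant terms of the binomial series of $(1-y)^{1-y}$ are negative, so
\begin{align*}
(1-y)^{1-y}\le1-(1-y)y-\tfrac12(1-y)y^3.
\end{align*}
Hence the numerator is at most
\begin{align*}
4-6y+4y^2-y^3\{2y+(1-y)^2(2+y)\}.
\end{align*}
The expression in braces exceeds $2y+(1-y)^2>1$, so the bound is less than $1$.

(ii) The upper bound is \eqref{eq k1} with $p=2$. Since $s_2\le s_1^2$, Lemmas \ref{lem sym} and \ref{lem formula} give
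\begin{align*}
u_1(A)\le\frac{3s_1^2}{n(2n+1)}=\frac{3n}{2n+1}\|A\|_2^4.
\end{align*}
The lower bound follows from this and \eqref{eq null}.

(iii) The condition is sufficient by Propositions \ref{prop criterion} and \ref{prop u1}. Conversely, suppose that $1_X$ is calibrated by a $\sigma_{p,q}$-calibration $\Phi$ with $q<8$. Let $\bar\Phi$ be the average of $\Phi$ under the action of $Sp(n+1)\times Sp(n+1)$ on $X\times X$. It is again a $\sigma_{p,q}$-calibration, because each factor acts by orientation preserving isometries. It is cohomologous to $\Phi$, because the group is connected. By the description of the $G$-invariant forms, we can write $\bar\Phi=(4n)^{q/p}\sum_{j=0}^nc_j\Phi_{\Omega^j}$ with constants $c_j$. Thus
\begin{align}
\sum_{j=0}^nc_ju_j(A)\le\|A\|_p^q\quad\text{for all }A,\qquad\sum_{j=0}^nc_j=1.\label{eq poly}
\end{align}
Here the inequality holds since every linear map between tangent spaces is the differential of a smooth map at a point, and the equality comes from integrating over the diagonal.

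Let $j$ be the largest index with $c_j\ne0$, and suppose that $j\ge2$. For $U\in O(4j)$, let $A:=U\oplus0$ on $\quater^j\oplus\quater^{n-j}$. Then $u_j(A)$ is a positive multiple of $\det U$, so we can arrange $c_ju_j(A)>0$. At $\lambda A$ with $\lambda\to\infty$, the left-hand side of the inequality in \eqref{eq poly} grows like $\lambda^{4j}$, which contradicts $q<8$. Therefore
\begin{align*}
1+c_1(u_1(A)-1)\le\|A\|_p^q\qquad\text{for all }A.
\end{align*}
For scalar matrices this reads $1+c_1(\lambda^4-1)\le\lambda^q$. Differentiating at $\lambda=1$ gives $c_1=q/4>0$, and letting $\lambda\to\infty$ gives $q\ge4$. Finally, $\|A\|_p=1$ now implies $u_1(A)\le1$. Hence $p\ge p_{n-1}$ by Proposition \ref{prop u1}.
\end{proof}

\end{document}
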